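\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\A{\mathbb{A}}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\dd{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Hecke Eigenvalues of Each Sign in All and Almost All Short Intervals}
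\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\"a\"asaari proved, under the Generalised Ramanujan--Petersson Conjecture, that almost all short intervals contain the expected order of positive and of negative Hecke eigenvalues of a self-dual Hecke--Maass cusp form for $\mathrm{SL}_n(\Z)$. We show unconditionally that this conclusion holds if and only if the eigenvalues are non-zero at a positive proportion of the primes, in a logarithmic sense. Under this condition alone, the proportion of exceptional intervals is $O(h^{-1/2+\eps})$, where $h$ is the expected count, and there are no exceptional intervals of length at least $x^{1/2+\eps}$. The last statement is new even under the Ramanujan--Petersson and Lindel\"of conjectures together. We also obtain an asymptotic formula in almost all intervals. The results are unconditional for $n=2$ and $n=3$, with improved logarithmic exponents, and for certain lifts with $n=4$ and $n=6$.
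\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $n\geq 2$ and let $f$ be a self-dual Hecke--Maass cusp form for $\mathrm{SL}_n(\Z)$. Its Hecke eigenvalues $A_f(m):=A(m,1,\dots,1)$ form a real multiplicative function. We are concerned with the local behaviour of
\[
\cN_f^\pm(x):=\#\{m\leq x:\ \pm A_f(m)>0\}.
\]
For holomorphic forms on $\mathrm{GL}_2$ the analogous functions have order $x$, by Lau and Wu \cite{LW}. Maass forms are harder, because little is known about how often $A_f(p)$ vanishes; see \cite{LiuWu,MR0}. The sieve predicts that the non-zero eigenvalues up to $X$ have density about
\[
\Delta_f(X):=\prod_{\substack{p\leq X\\A_f(p)=0}}\Big(1-\frac1p\Big).
\]
Building on work of Matom\"aki and Radziwi{\l\l} \cite{MR2}, J\"a\"asaari \cite[Theorem 1.2]{J} recently showed that the Generalised Ramanujan--Petersson Conjecture (GRC) implies
\begin{equation}\label{order}
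\cN_f^\pm(x+H)-\cN_f^\pm(x)\asymp H\Delta_f(X)
\end{equation}
for $x\in[X,2X]$ outside a set of measure $o(X)$, whenever $H\leq X/10$ and $H\Delta_f(X)\to\infty$.

We strengthen the conclusion of this theorem and replace GRC by the condition
\begin{equation}\label{P}
\liminf_{x\to\infty}\frac1{\log x}\sum_{\substack{p\leq x\\A_f(p)\neq0}}\frac{\log p}p>0,\tag{P}
\end{equation}
which turns out to be necessary. Condition \eqref{P} puts no restriction on the size of the eigenvalues. By Lemma \ref{PNT} and H\"older's inequality it follows from GRC, and also from the bound $\sum_{p\leq x}|A_f(p)|^{2+\delta}p^{-1}\log p\ll\log x$ for a single $\delta>0$.

\begin{theorem}\label{main}
Let $f$ be a self-dual Hecke--Maass cusp form for $\mathrm{SL}_n(\Z)$ satisfying \eqref{P}. Let $\eps>0$ and $1\leq H\leq X/10$, and put $h:=H\Delta_f(X)$. The following hold, with constants depending only on $f$ and $\eps$.
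\begin{enumerate}
\item The estimate \eqref{order} holds for all $x\in[X,2X]$ outside a set of measure $O(Xh^{-1/2+\eps})$.
\item If $H\geq X^{2/5}$, this set has measure $O(Xh^{-1+\eps})$. If $H\geq X^{1/2+\eps}$ and $X$ is large, then \eqref{order} holds for every $x\in[X,2X]$.
\item There is $c>0$ such that
\[
\Big|\cN_f^\pm(x+H)-\cN_f^\pm(x)-\frac HX\big(\cN_f^\pm(2X)-\cN_f^\pm(X)\big)\Big|\leq\eps h
\]
for all $x\in[X,2X]$ outside a set of measure $O(Xh^{-c})$. If $\sum_{A_f(p)<0}1/p=\infty$, the main terms for the two signs are asymptotically equal.
\end{enumerate}
\end{theorem}

\noindent The previous result for every interval of length $H\geq x^{1/2+\eps}$ is \cite[Theorem 1.11]{J}. It assumes GRC and the Lindel\"of Hypothesis for both $L(s,f)$ and $L(s,f\times\widetilde f)$, and gives the lower bound $H(\log x)^{-2\log n-\eps}$. Part (2) needs none of these conjectures beyond \eqref{P}, and gives the true order of magnitude.

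The hypothesis of Theorem \ref{main} cannot be weakened.

\begin{theorem}\label{equiv}
For every self-dual Hecke--Maass cusp form $f$ for $\mathrm{SL}_n(\Z)$ the following are equivalent.
\begin{enumerate}
\item Condition \eqref{P} holds.
\item Whenever $H\leq X/10$ and $H\Delta_f(X)\to\infty$, the estimate \eqref{order} holds for $x\in[X,2X]$ outside a set of measure $o(X)$.
\item For large $X$ the non-zero terms of $(A_f(m))_{m\leq X}$ change sign $\asymp X\Delta_f(X)$ times.
\item For large $X$ we have $\#\{m\leq X:A_f(m)\neq0\}\gg X\Delta_f(X)$.
\end{enumerate}
\end{theorem}

\noindent One would like to have \eqref{order} for every $n$ with no hypothesis at all. We do not achieve this. By Theorem \ref{equiv} that problem is equivalent to proving \eqref{P}, and Rankin--Selberg asymptotics do not by themselves prevent the mass of $A_f(p)^2$ from lying on a set of primes of density zero. We can verify \eqref{P} in the following cases.

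\begin{theorem}\label{cases}
In each case below \eqref{P} holds, $\sum_{A_f(p)<0}1/p=\infty$, and $\Delta_f(X)\gg_f(\log X)^{-\rho}$. Here $u_1,u_2$ are Hecke--Maass cusp forms for $\mathrm{SL}_2(\Z)$.
\[
\begin{array}{c|cccccc}
f&n=2&n=3&\Sym^3u_1&u_1\boxtimes u_2&u_1\boxtimes\Sym^2u_2&\text{any $n$, under GRC}\\\hline
\rho&1/3&1/2&1/2&2/3&5/6&1-1/n^2
\end{array}
\]
Thus $(x,x+H]$ contains $\gg H(\log X)^{-\rho}$ eigenvalues of each sign for almost all $x\in[X,2X]$ if $H(\log X)^{-\rho}\to\infty$, and for every such $x$ if $H\geq X^{1/2+\eps}$ and $X$ is large, where always $H\le X/10$.
\end{theorem}

\noindent For $n=2$ and $n=3$ the exponents in \cite[Theorem 1.3]{J} are $1/2$ and $8/9$.

\begin{rem}
The results of \cite{MR2} assume that
\begin{equation}\label{MRcond}
\sum_{\substack{z<p\leq w\\A_f(p)\neq0}}\frac1p\geq\alpha\sum_{z<p\leq w}\frac1p-O\Big(\frac1{\log z}\Big)\qquad(2\leq z\leq w)
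\end{equation}
for some $\alpha>0$. This requires many suitable primes in every interval $(z,Cz]$ with $C$ a large constant, whereas \eqref{P} allows gaps such as $(z,z^{100}]$. Under \eqref{MRcond}, the inequality in part (3) follows from \cite[Corollary 1.1]{MR2}, and \cite[Corollary 1.2]{MR2} gives the lower bound of part (1) for the two signs counted together. Our proofs of Theorems \ref{main} and \ref{equiv} apply to every real multiplicative function that takes a negative value.
\end{rem}

\section{The strategy}

\noindent We count integers that have prime factors in prescribed sets, called blocks. Their generating series is a complete Euler product times simple functions of Dirichlet polynomials over the blocks. A band-limited cut-off splits the frequencies into a very small set, on which one of these polynomials is large, and the rest.

On the small set we keep the complete Euler product and use two large prime factors, in the manner of the proof of Hal\'asz's theorem by Granville, Harper and Soundararajan \cite{GHS}. This gives a main term for each individual $x$. The main term is close to a logarithmic average over $[X,X^{1+\delta}]$. On so long a range a theorem of Matom\"aki and Shao \cite{MS} supplies many non-zero eigenvalues, and multiplication by one fixed integer exchanges the two signs. No Lipschitz estimate is needed, and neither is \eqref{MRcond}.

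Because the cut-off is band-limited, on the remaining frequencies we may replace the series by a Dirichlet polynomial of length about $X$ that factorises exactly. For small $h$ we then run the iteration of Matom\"aki and Radziwi{\l\l} \cite{MR1}. The idea of removing the bad frequencies before taking a mean square is theirs \cite{MR2}. For large $h$ we use large value estimates, as Balog \cite{B} and Heath-Brown \cite{HB} did for smooth numbers. Theorem \ref{cases} uses polynomial majorants in the style of Serre; compare \cite{W,KSW}.

\subsection{Organisation of the paper}
Section 3 fixes notation and Section 4 contains the lemmas. Theorem \ref{main} is proved in Section 5, and Theorems \ref{equiv} and \ref{cases} in Section 6.

\section{Notation}

\noindent We write $L:=\log X$. For a set $\cP$ of primes put
\[
\Lambda(\cP):=\sum_{p\in\cP}\frac1p,\qquad\Delta_\cP(X):=\prod_{p\leq X,\ p\notin\cP}\Big(1-\frac1p\Big),\qquad\cM_\cP:=\{m\geq 1:\ p\,\|\,m\Rightarrow p\in\cP\}.
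\]
By Mertens' theorem $\Delta_\cP(X)\gg1/L$, and $\Delta_\cP(X^a)\asymp_a\Delta_\cP(X)$ for $a>0$. We call $\cP$ \emph{thick} if $\sum_{p\leq x,\,p\in\cP}p^{-1}\log p\gg\log x$ for large $x$. A set of reals is \emph{well-spaced} if its points are at least $1$ apart.

Fix a smooth $W\geq0$ with integral $1$, supported in $[0,1]$ and positive on $[1/4,3/4]$, and put $\widehat W(\xi):=\int W(y)e^{i\xi y}\dd y$. Fix also a Schwartz function $\phi\geq0$ with integral $1$ such that $\widehat\phi$ is supported in $[-1,1]$. A Dirichlet series written without its argument is evaluated at $1+it$.

\section{Preliminaries}

\subsection{Automorphic forms}

The next lemma is \cite[Theorem 3]{WY}, combined with Jiang's proof of Hypothesis H \cite{Jiang}.

\begin{lemma}\label{PNT}
Let $\pi,\pi'$ be self-dual unitary cuspidal representations of general linear groups over $\Q$, either equal or of different degrees. Then
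\[
\sum_{p\leq x}A_\pi(p)A_{\pi'}(p)\log p=1_{\pi=\pi'}x+O\Big(\frac x{\log x}\Big),\qquad\text{and hence}\qquad\sum_{p\leq x}\frac{A_\pi(p)A_{\pi'}(p)}p=1_{\pi=\pi'}\log\log x+O(1).
\]
\end{lemma}

\noindent Suppose all $A_f(m)$ were non-negative. As $L(s,f)$ is entire, Landau's theorem would make its series converge everywhere, so $A_f(p)\to0$. This contradicts the lemma. We may therefore fix a power $r_0$ of a prime $p_0$ with $A_f(r_0)<0$.

\subsection{Multiplicative functions}

\begin{lemma}\label{thick}
A set $\cP$ is thick if and only if, for some $\alpha>0$,
\begin{equation}\label{thick2}
\Lambda(\cP\cap(z,w])\geq\alpha\log\frac{\log w}{\log z}-O(1)\qquad(2\leq z\leq w).
\end{equation}
In that case the following hold.
\begin{enumerate}
\item For $0<\eta\leq1/100$ there is $\kappa\in(0,\eta)$ with this property. For large $y$ there are $P,Q$ and an integer $2\leq k\leq1/\kappa$ with
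\[
y^\kappa\leq P<Q\leq y^\eta,\qquad y^{1-2\eta}\leq P^k<Q^k\leq y,
\]
and $k$ disjoint subsets $\cQ$ of $\cP\cap(P,Q]$, each with $\Lambda(\cQ)\asymp_{\cP,\eta}1$.
\item There is $c_0\in(0,1)$ such that, for $|t|\leq X^2$,
\[
\sum_{p\leq X,\ p\in\cP}\frac{1-|\cos(t\log p)|}p\geq c_0\log\min\{1+|t|L,L\}-O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Mertens' theorem, $\cP$ is thick exactly when $\Lambda(\cP\cap(x^\delta,x])\geq\delta$ for some $\delta>0$ and all large $x$. By iteration this is equivalent to \eqref{thick2}.

(1) Choose $\kappa$ with $\Lambda(\cP\cap(y^\kappa,y^\eta])\geq1$. Some subinterval $(P,Q]$ with $Q\leq P^{1+\eta}$ contributes $\gg1$. Take $k=\lfloor\log y/\log Q\rfloor$ and deal the primes of $\cP\cap(P,Q]$ cyclically into $k$ sets.

(2) We may assume $|t|\geq1/L$. Define $y$ by $\log y=\max\{1/|t|,L^{3/4}\}$. The Vinogradov--Korobov zero-free region gives the standard bound $\sum_{y<p\leq X}p^{-1-2ijt}\ll_j1$ for integers $j\neq0$. The Fej\'er kernel $\sum_{|j|<K}(1-|j|/K)e^{ij\theta}$ is non-negative, and is at least $K/2$ for $|\theta|\leq1/K$. So the primes $p\in(y,X]$ with $2t\log p$ within $1/K$ of $2\pi\Z$ have reciprocal sum at most $(2/K)\log(L/\log y)+O_K(1)$. Take $K=\lceil4/\alpha\rceil$. The other primes of $\cP\cap(y,X]$ then have reciprocal sum at least $(\alpha/2)\log\min\{|t|L,L^{1/4}\}-O(1)$, and they satisfy $1-|\cos(t\log p)|\gg1$.
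\end{proof}

\noindent The next lemma is a variant of Friedlander's sieve in almost all intervals \cite[Section 6.10]{FI}, with the smooth weights of \cite[Appendix D]{GT}.

\begin{lemma}\label{sieve}
Let $\cP$ be any set of primes, $X\geq 2$ and $1\leq H\leq X$. There is a function $E$ such that, with absolute constants and for all $x\geq0$,
\[
\#(\cM_\cP\cap(x,x+H])\leq E(x)+O(H\Delta_\cP(X)),\qquad E(x)\ll X^{1/6},\qquad\int_0^{4X}E(x)^2\dd x\ll XH\Delta_\cP(X).
\]
In particular $\#(\cM_\cP\cap[1,X])\ll X\Delta_\cP(X)$.
\end{lemma}

\begin{proof}
Put $R=X^{1/20}$, and let $\mathcal B$ be the set of primes $p\leq R$ outside $\cP$. Fix a smooth real $\chi$ supported in $[-1,1]$ with $\chi(0)=1$. Let
\[
\nu(m):=\Big(\sum_d\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\Big)^2,
\]
where $d$ runs over the products of distinct primes $p\in\mathcal B$ with $p\,\|\,m$. Then $\nu\geq1_{\cM_\cP}$. Since $1_{p\|m}=1_{p|m}-1_{p^2|m}$, we have $\nu(m)=\sum_{d|m}\lambda_d$ with $d\leq R^4$ and $\sum|\lambda_d|\ll R^3$. Put $c_q=\sum_{q|d}\lambda_d/d$. We claim that
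\begin{equation}\label{cq}
|c_1|+\sum_qq|c_q|^2\ll\Delta_\cP(X).
\end{equation}
By Fourier inversion, $\nu(m)$ is the integral, against a Schwartz function of $(\xi,\xi')\in\R^2$, of the multiplicative function
\[
\prod_{p\in\mathcal B,\ p\|m}z_p,\qquad z_p:=(1-p^{i\xi/\log R})(1-p^{i\xi'/\log R}).
\]
For this function, $c_1$ and $\sum q|c_q|^2$ are products over $p\in\mathcal B$ of
\[
1+\frac{z_p-1}p+O(p^{-2})\qquad\text{and}\qquad1+\frac{|z_p|^2-1}p+O(p^{-2}),
\]
respectively. As $|z_p|\leq\min\{4,2|\xi|\log p/\log R\}$, both products are $\ll(2+|\xi|)^{16}\Delta_\cP(X)$. Minkowski's inequality gives \eqref{cq}.

Now take
\[
E(x):=\sum_{x<m\leq x+H}\nu(m)-c_1H=\sum_d\lambda_d\Big(\Big\lfloor\frac{x+H}d\Big\rfloor-\Big\lfloor\frac xd\Big\rfloor-\frac Hd\Big)\ll R^3.
\]
This is periodic with mean zero. Its Fourier coefficient at a reduced fraction $a/q\neq0$ has modulus at most $|c_q|\min\{H,q/|a|\}$. So its mean square is $\ll H\sum q|c_q|^2$. The product of two of the brackets is bounded and has a period at most $R^8$. Hence $\int_0^{4X}E^2$ differs from $4X$ times the mean square by $O(R^{14})$, which is acceptable.
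\end{proof}

\begin{lemma}\label{lower}
Let $\cP_1$ be thick. There is $C>1$ such that, uniformly for $\cP_0\supset\cP_1$ and large $Y$, the squarefree $b\in(Y/C,Y]$ with all prime factors in $\cP_0$ have reciprocal sum $\gg\Delta_{\cP_0}(Y)$.
\end{lemma}

\begin{proof}
Matom\"aki and Shao \cite[Theorem 1.1]{MS}, extending \cite{GKM}, proved in particular the following. If $v$ is fixed, $Y$ is large and $\Lambda(\cP_0\cap(Y^{1/v},Y])\geq2$, then $\gg_vY\Delta_{\cP_0}(Y)$ integers up to $Y$ have all their prime factors in $\cP_0$. By \eqref{thick2} this applies with $v$ depending only on $\cP_1$.

Write these integers as $d^2b$ with $b$ squarefree. By Lemma \ref{sieve}, those with $d>D$ number $\ll Y\Delta_{\cP_0}(Y)/D+Y^{3/4}$. Taking $D$ to be a large constant leaves $\gg Y\Delta_{\cP_0}(Y)$ values of $b$. Only $O(Y\Delta_{\cP_0}(Y)/C)$ of them are at most $Y/C$.
\end{proof}

\subsection{Moment bounds}

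For $T\geq1$ and well-spaced $\cT\subset[-T,T]$, the mean value theorem and the Hal\'asz--Montgomery inequality \cite[Theorems 9.4 and 9.6]{IK} give
\begin{equation}\label{HM}
\sum_{t\in\cT}\Big|\sum_{m\leq N}a_mm^{-it}\Big|^2\ll\big(N+\min\{T,T^{1/2}\#\cT\}\big)\log(2NT)\sum_{m\leq N}|a_m|^2.
\end{equation}
The next two lemmas are variants of estimates in \cite{MR2}.

\begin{lemma}\label{sparse}
Let $T\geq1$, $X^{1/2}\leq Y\leq X$ and $\Delta=\Delta_\cP(X)$. Let $R(s)$ be a Dirichlet polynomial supported on $m\asymp Y$, with coefficients bounded in modulus by $1_{\cM_\cP}$. Let $D(s)$ have $1$-bounded coefficients supported on $\cP\cap(e^v,e^{v+1}]$, where $v\geq1$. If $\ell\geq0$ is an integer and $\ell(v+1)\leq L/10$, then
\[
\int_\R|D^\ell R|^2\,|\widehat W(t/T)|^2\dd t\ll(2\ell)!\Big(\Delta^2+\frac{T\Delta}{Ye^{\ell v}}\Big).
\]
\end{lemma}

\begin{proof}
Let $c(a)$ be the coefficients of $D^\ell$. By Plancherel's theorem the integral is
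\[
\ll\frac T{Y^2}\sum_{a\asymp a'}\frac{|c(a)c(a')|}{aa'}\#\{m,m'\in\cM_\cP:\ m,m'\asymp Y,\ |am-a'm'|\ll aY/T\}.
\]
Put $d=(a,a')$. The solutions of $am-a'm'=dj$ are given by two linear forms in a variable that runs over an interval of length $\ll Yd/a$, and $Yd/a\geq X^{2/5}$. A prime $p\notin\cP$ does not divide $aa'$. It excludes $2(p-1)$ classes modulo $p^2$ if $p\nmid j$, and at least $p-1$ classes otherwise. By an upper bound sieve there are $\ll\Delta Yd/a$ solutions if $j=0$, and $\ll\Delta^2(Yd/a)|j|/\varphi(|j|)$ otherwise. Summing over $|j|\ll aY/(Td)$ bounds the integral by
\[
\ll\Big(\Delta^2+\frac{T\Delta}{Ye^{\ell v}}\Big)\sum_{a,a'}\frac{|c(a)c(a')|}{[a,a']}.
\]
Let $\omega(m)$ count the primes in $(e^v,e^{v+1}]$ dividing $m$. The last sum is the mean value of $(\sum_{a|m}|c(a)|)^2\leq\omega(m)^{2\ell}\leq(2\ell)!\,e^{\omega(m)}$, and $e^{\omega(m)}$ has bounded mean.
\end{proof}

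\begin{lemma}\label{primes}
For $\kappa\in(0,1)$ there is $\gamma_0=\gamma_0(\kappa)>0$ with the following property. Let $B(s)$ have $1$-bounded coefficients supported on the primes in $(X^\kappa,X]$. For $v\in\Z$ let $B_v$ be its part in $(e^v,e^{v+1}]$.
\begin{enumerate}
\item If $\cT\subset[-X^3,X^3]$ is well-spaced and $\#\cT\leq X^{\gamma_0}$, then $\sum_{t\in\cT}|B_v|^2\ll_\kappa L^{-2}$.
\item If $\cW\subset[-X^3,X^3]$ is a union of at most $X^{\gamma_0}$ intervals $[j,j+1]$ with $j\in\Z$, then $\int|B|^2(1_\cW*\phi)\dd t\ll_\kappa L^{-1}$. Also $\int_y^{y+1}|B|^2\dd t\ll_\kappa L^{-1}$ for all $y\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $N=e^v$, and fix a smooth $w\geq1_{[1,e]}$ with compact support in $(0,\infty)$. There is $\delta=\delta(\kappa)>0$ such that
\[
\sum_mw(m/Y)m^{it}=Y^{1+it}\int w(y)y^{it}\dd y+O(YX^{-\delta})\qquad(N^{1/2}\leq Y\leq N,\ |t|\leq2X^3).
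\]
For $|t|\leq Y^{1/2}$ this is partial summation. For larger $|t|$ both the integral and the sum are absorbed by the error, the sum by the Kusmin--Landau and van der Corput estimates. Take upper bound sieve weights $\lambda_d$ of level $N^{1/2}$ with $|\lambda_d|\leq1$ and $\sum\lambda_d/d\ll1/\log N$. Then
\[
\sum_mw(m/N)\Big(\sum_{d|m}\lambda_d\Big)m^{it}\ll_\kappa\frac N{L(1+|t|)^2}+NLX^{-\delta}.
\]
With $\gamma_0=\delta/2$ it follows that $\sum_{N<p\leq eN}|\sum_{t\in\cT}b_tp^{it}|^2\ll(N/L)\sum|b_t|^2$ for all $b_t$. Now apply duality.

(2) As $\widehat\phi$ is supported in $[-1,1]$, the polynomials $B_v$ and $B_{v'}$ are orthogonal for the weight $1_\cW*\phi$ when $|v-v'|\geq2$. Each of the $O(L)$ values of $v$ contributes $O(L^{-2})$ by (1), since a shift of $t$ can be absorbed into the coefficients. The last claim follows from the case $\cW=[0,1]$ and such a shift.
\end{proof}

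\noindent Finally we quote Heath-Brown's mean value theorem \cite[Theorem 4]{HB}.

\begin{lemma}\label{HBlemma}
Let $T,N\geq 1$, let $\mathcal J$ be a set of $R$ integers in $[1,T]$, and let $|\zeta_j|\leq1$ and $|q_m|\leq1$. For every $\delta>0$,
\[
\int_{-T}^T\Big|\sum_{j\in\mathcal J}\zeta_jj^{-it}\Big|^2\Big|\sum_{m\leq N}q_mm^{-it}\Big|^2\dd t\ll_\delta(NT)^\delta\big(N^2R^2+NRT+NR^{7/4}T^{3/4}\big).
\]
\end{lemma}

\section{Proof of Theorem \ref{main}}

\noindent Put $\cP=\{p:A_f(p)\neq0\}$, $\cM=\cM_\cP$ and $\Delta=\Delta_f(X)$. The bounds for the exceptional sets are trivial for bounded $h$, so we assume that $h$, and hence $X$, is large.

The function $A_f$ is supported on $\cM$. So Lemma \ref{sieve} gives the upper bound in \eqref{order} outside a set of measure $O(X/h)$, and everywhere if $H\geq X^{1/5}$. In parts (1) and (2) only the lower bound remains.

\subsection{A weighted count}

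Distribute the primes with $A_f(p)>0$ alternately between two sets $\cP'$ and $\cP''$, and do the same with the primes with $A_f(p)<0$. Both sets are thick. Throughout, $g$ denotes either $\sgn A_f$ or $|\sgn A_f|$.

Fix $\kappa\in(0,1)$. A \emph{system} is a finite family of disjoint non-empty sets $\cQ\subset\cP''\cap(p_0,X]$, called \emph{blocks}. Two of them are \emph{distinguished}, and these must lie in $(X^\kappa,X]$. Each block is declared either \emph{linear}, with $\Phi_\cQ(z)=z$, or \emph{exponential}, with $\Phi_\cQ(z)=e^z-1$. Define
\[
D_\cQ(s):=\sum_{p\in\cQ}\frac{g(p)}{p^s},\qquad Z(s):=\prod_{\substack{p\leq X^2\\p\text{ in no block}}}\ \sum_{j\geq0}\frac{g(p^j)}{p^{js}},\qquad\cF(s):=Z(s)\prod_\cQ\Phi_\cQ(D_\cQ(s))=\sum_m\frac{a(m)}{m^s}.
\]
Write $B,B'$ for the polynomials $D_\cQ$ of the distinguished blocks.

We have $|a|\leq1_\cM$. Call $m\in\cM$ \emph{defective} if it is divisible by the square of a prime in an exponential block. If $m\leq X^2$ is not defective, then $a(m)=g(m)$ when $m$ has exactly one prime factor (with multiplicity) in each linear block and at least one in each exponential block. Otherwise $a(m)=0$ for such $m$. If all exponential blocks lie above $P$, then Lemma \ref{sieve} gives
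\begin{equation}\label{defect}
\#\{m\leq3X:\ m\text{ defective}\}\ll X\Delta/P+X^{3/4}.
\end{equation}

For $T>0$ put
\[
S_T(u):=T\sum_m\frac{a(m)}mW(T(\log m-u))=\frac1{2\pi}\int_\R\cF\,\widehat W(t/T)e^{itu}\dd t.
\]
For a quantity depending on $g$, a superscript $\pm$ denotes half of its value for $|\sgn A_f|$ plus or minus half of its value for $\sgn A_f$. Thus $0\leq a^\pm\leq1$. If $a^\pm(m)>0$ and $m$ is not defective, then $\pm A_f(m)>0$. For $x\in[X,2X]$ and $T=10X/H$ we have
\begin{equation}\label{count}
\#\{x<m\leq x+H:\ a^\pm(m)>0\}\gg HS_T^\pm(\log y)\qquad(x\leq y\leq x+H/2).
\end{equation}

\subsection{The main term}

Put $\gamma=\gamma(\kappa):=\min\{\gamma_0(\kappa)/4,\kappa/10\}$. Let $\cV$ be the set of $|t|\leq X^2$ such that $|B_v|>X^{-\gamma}$ for some $v$. By Lemma \ref{primes}(1), each $v$ accounts for at most $X^{2\gamma}$ well-spaced points. So the $X^\gamma$-neighbourhood of $\cV\cup\{0\}$ lies in a set $\cW$ as in Lemma \ref{primes}(2). Put $\psi=1_\cW*\phi$. Then $0\leq\psi\leq1$, and $1-\psi\ll X^{-10}$ on $\cV\cup[-1,1]$. Define
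\[
M:=\frac1{2\pi}\int_{|t|\leq L^{-1/2}}\cF\,X^{it}\dd t,\qquad G(u):=\frac1{2\pi}\int_\R\cF\,(1-\psi(t))\widehat W(t/T)e^{itu}\dd t.
\]

\begin{prop}\label{major}
The following hold as $X\to\infty$, uniformly over systems with a given $\kappa$.
\begin{enumerate}
\item If $1\leq T\leq X$ and $|u-L|\leq2$, then $S_T(u)=M+G(u)+o(\Delta)$.
\item If $g=\sgn A_f$ and $\sum_{A_f(p)<0}1/p=\infty$, then $M=o(\Delta)$.
\item Let $c(d)$ be the coefficients of $\prod_\cQ\Phi_\cQ(D_\cQ(s))$ for $g=|\sgn A_f|$. Then $M^\pm\gg\Delta$, provided that
\begin{equation}\label{mass}
\sum_{d\leq X}\frac{c(d)}d\gg\prod_\cQ e^{\Lambda(\cQ)}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Both $|\Phi_\cQ(D_\cQ)|$ and $|\Phi_\cQ(D_\cQ)/D_\cQ|$ are at most $e^{\Lambda(\cQ)}$, and no block meets $\cP'$. Hence $\cF\ll L$, and
\begin{equation}\label{euler}
\cF\ll\Delta L\,|BB'|\exp\Big(-\sum_{p\leq X,\ p\in\cP'}\frac{1-g(p)\cos(t\log p)}p\Big).
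\end{equation}
Put $w(t)=\psi(t)+(1+|t|)^{-2}$. Lemma \ref{primes}(2) gives $\int|BB'|w\dd t\ll1/L$. With Lemma \ref{thick}(2) we obtain
\begin{equation}\label{L1}
\int_\R|\cF|\,w\dd t\ll\Delta,\qquad\int_{V/L\leq|t|\leq X^2}|\cF|\,w\dd t\ll V^{-c_0}\Delta\qquad(1\leq V\leq L).
\end{equation}

(1) We have $2\pi(S_T(u)-G(u))=\int\cF\,\psi(t)\widehat W(t/T)e^{itu}\dd t$. The range $|t|>X^2$ is negligible. The range $L^{-1/2}<|t|\leq X^2$ gives $o(\Delta)$ by \eqref{L1}. In the remaining range $\psi(t)\widehat W(t/T)e^{itu}=X^{it}+O(L^{-1/2})$, and we use \eqref{L1} again.

(2) Fix $V$. For $|t|\leq V/L$, the primes $p\leq X^{1/V}$ of $\cP'$ with $g(p)=-1$ make the exponential in \eqref{euler} tend to zero. So $M\ll(V^{-c_0}+o(1))\Delta$, and $V$ is arbitrary.

(3) Fix a large $V$ and put $\tau=V^2/L$. We have $\widehat W(t/\tau)=1+O(1/V)$ for $|t|\leq V/L$, and $\widehat W(t/\tau)\ll(1+|t|)^{-2}$ for all $t$. So \eqref{L1} gives
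\begin{equation}\label{long}
M^\pm=S_\tau^\pm(L)+O(V^{-c_0}\Delta).
\end{equation}
Let $\cP_0$ consist of the primes of $\cP\setminus\{p_0\}$ that lie in no block. It contains the thick set $\cP'\setminus\{p_0\}$. Given $d\leq X$ with $c(d)>0$, consider the squarefree $b$ composed of primes of $\cP_0$ with
\[
1/3\leq\tau(\log(db)-L)\leq2/3.
\]
They lie between $X^{1/(3V^2)}$ and $X^2$. By Lemma \ref{lower} their reciprocal sum is
\[
\gg\tau^{-1}\Delta_{\cP_0}(X^2)\gg\tau^{-1}\Delta\prod_\cQ e^{-\Lambda(\cQ)}.
\]
For each $b$, one of the integers $m=db$ and $m=dbr_0$ has $a^\pm(m)=c(d)$. Both have $W(\tau(\log m-L))\gg1$, and $m$ determines $d$ and $b$. Summing over $d$ and using \eqref{mass} gives $S_\tau^\pm(L)\gg\Delta$ for large $X$. Neither this constant nor the one in \eqref{long} depends on $V$, so the claim follows on taking $V$ large.
\end{proof}

\subsection{The error term in the presence of small blocks}

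Given a large $Q_1$, define
\[
\log P_j:=(\log Q_{j-1})^2,\qquad\log Q_j:=(\log P_j)^2\qquad(j\geq2).
\]
Let $J$ be the largest $j\geq2$ with $\log Q_j\leq L^{1/2}$, or $J=1$ if there is none. In either case $\log Q_J>L^{1/8}$. Put $\cQ_j=\cP''\cap(P_j,Q_j]$ for $2\leq j\leq J$. By \eqref{thick2},
\begin{equation}\label{ladder}
\sum_{2\leq j\leq J}e^{-\Lambda(\cQ_j)/2}\to0\qquad\text{as }Q_1\to\infty.
\end{equation}

\begin{prop}\label{minor}
Fix $0<\kappa<\eta\leq1/100$ and let $1\leq k\leq1/\kappa$. Suppose that $1\leq T\leq X$, that $Q_1$ is large, and that
\[
Q_1^\kappa\leq P_1<Q_1,\qquad Q_1^k\leq\min\{X\Delta/T,X^\gamma\}.
\]
Let the system consist of $k$ blocks in $(P_1,Q_1]$, the exponential blocks $\cQ_2,\dots,\cQ_J$, and two distinguished blocks in $(X^\kappa,X^\eta]$. Then
\[
\int_{|u-L|\leq2}|G(u)|^2\dd u\ll\Delta^2P_1^{-k(1/2-5\eta)}.
\]
\end{prop}

\begin{proof}
\emph{Localisation.} Give the first $k$ blocks level $1$, and $\cQ_j$ level $j$. Cut each $D_\cQ$ of level $j$ into \emph{pieces} $D_{\cQ,v}$ supported on $(e^v,e^{v+1/j^2}]$, with $v\in j^{-2}\Z$. Cut $B$ and $B'$ in the same way with $j=1$. Write $\cF=\mathcal R\prod_\cQ D_\cQ$, where $\mathcal R=Z\prod_\cQ\Phi_\cQ(D_\cQ)/D_\cQ$. For a choice $\mathbf v=(v_\cQ)$ of pieces, let $\mathcal R_{\mathbf v}$ be the part of $\mathcal R$ with $|\log m+\sum v_\cQ-L|\leq k+7$. Put
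\[
F:=\sum_{\mathbf v}\mathcal R_{\mathbf v}\prod_\cQ D_{\cQ,v_\cQ}.
\]
The logarithmic widths of the chosen pieces add up to less than $k+3$. So $F$ and $\cF$ have the same coefficients for $|\log m-L|\leq4$. The Fourier transform of $(1-\psi(t))\widehat W(t/T)$ is supported in $[-2,2]$. Hence for $|u-L|\leq2$ we may replace $\cF$ by $F$ in $G(u)$.

For any subfamily $I$ of the blocks we have an exact identity
\begin{equation}\label{factor}
F=\sum_{(v_\cQ)_{\cQ\in I}}R_{(v_\cQ)}\prod_{\cQ\in I}D_{\cQ,v_\cQ},
\end{equation}
where $R_{(v_\cQ)}$ is supported on $m\asymp X\exp(-\sum_Iv_\cQ)$. Its coefficients are dominated by those of $Z\prod e^{D_\cQ}$ formed with $|g|$, and so by $1_\cM$. Taking $I$ empty shows that $F\ll1$. Put $T_1=X^{1+\gamma}$. By Plancherel's theorem, and since $\cV$ and $|t|>T_1$ contribute $O(1/X)$, it suffices to bound
\[
\int_{|t|\leq T_1,\ t\notin\cV}|F|^2\,|\widehat W(t/T)|^2\dd t.
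\]
Put $\beta_j=1/4-\eta(1+1/j)$. Call $t$ \emph{$j$-good} if every piece of level $j$ satisfies $|D_{\cQ,v}|\leq e^{-\beta_jv}$. The following three cases cover all $t$.

\emph{Points that are $1$-good.} Use \eqref{factor} with the $k$ blocks of level $1$, and Lemma \ref{sparse} with $\ell=0$. As $TQ_1^k\leq X\Delta$, the contribution is
\[
\ll\Delta^2(\log Q_1)^{2k}P_1^{-2k\beta_1}\ll\Delta^2P_1^{-k(1/2-5\eta)}.
\]

\emph{Points that are $j$-good but not $(j-1)$-good, for $2\leq j\leq J$.} Use \eqref{factor} with the block $\cQ_j$. At each such $t$ some piece $D=D_{\cQ,v'}$ of level $j-1$ exceeds $e^{-\beta_{j-1}v'}$ in modulus. With $\ell=\lceil v/v'\rceil$, the contribution is therefore
\[
\ll(\log Q_j)^{O(1)}\max_{v,D}\ e^{-2\beta_jv+2\beta_{j-1}\ell v'}\int|D^\ell R_v|^2|\widehat W(t/T)|^2\dd t.
\]
Since $v\leq L^{1/2}$ and $\ell v'\geq v$, Lemma \ref{sparse} bounds the integral by $O((2\ell)!\Delta^2)$. By construction $v^{1/10}\leq v'\leq2v^{1/2}$ and $j\ll\log v$. Also $\ell v'\leq v+v'$ and $\beta_j-\beta_{j-1}\geq\eta/j^2$. So the contribution is
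\[
\ll\Delta^2\max_v\exp\big(-2\eta v/j^2+O(v^{19/20})\big)\ll\Delta^2\exp\big(-(\log P_j)^{2/3}\big).
\]
The sum over $j\geq2$ is $\ll\Delta^2Q_1^{-k}$.

\emph{Points that are not $J$-good.} Let $\cU\subset[-T_1,T_1]$ be the set of these points. A piece $D=D_{\cQ,v}$ of level $J$ has $L^{1/16}\ll v\leq\gamma L$. Take $\ell=\lceil\log T_1/v\rceil\ll L^{15/16}$. By \eqref{HM}, the sum of $|D^\ell|^2$ over a well-spaced subset of $[-T_1,T_1]$ is $\ll Le^\ell\ell!=X^{o(1)}$. Hence a well-spaced $\cT\subset\cU$ has
\[
\#\cT\leq X^{(1+2\gamma)(1/2-2\eta)+o(1)}.
\]
As $\gamma\leq\eta/10$, this gives $T_1^{1/2}\#\cT\leq X^{1-\eta}$. Now use \eqref{factor} with the block of $B$. Each $R_v$ has length $\gg X^{1-\eta}$, so \eqref{HM} gives $\int_\cU|R_v|^2\dd t\ll L$. Outside $\cV$ we have $|B_v|\leq X^{-\gamma}$. The contribution is thus $\ll L^3X^{-2\gamma}\ll\Delta^2Q_1^{-k}$.
\end{proof}

\subsection{The lower bound for small $h$}

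We may assume $\eps\leq1/100$. Put $T=10X/H$ and $\eta=\eps/6$. Take $\kappa$ from Lemma \ref{thick}(1) for the set $\cP''$, and put $\gamma_1=\gamma(\kappa)$. Suppose in this subsection that $h\leq X^{\gamma_1}$.

Lemma \ref{thick}(1) with $y=X\Delta/T=h/10$ provides $k$ blocks in an interval $(P_1,Q_1]$. With $y=X$ it provides two distinguished blocks. Declare all these linear, and add the exponential blocks $\cQ_2,\dots,\cQ_J$.

We check \eqref{mass}. By \eqref{ladder},
\[
\sum_d\frac{c(d)}d=\prod_\cQ\Phi_\cQ(\Lambda(\cQ))\gg\prod_\cQ e^{\Lambda(\cQ)}.
\]
Choose $d$ at random with probability proportional to $c(d)/d$. The linear blocks contribute at most $L/2$ to $\log d$. The others contribute $\ll\sum_{\log p\leq L^{1/2}}p^{-1}\log p\ll L^{1/2}$ on average. So \eqref{mass} follows from Markov's inequality.

By Propositions \ref{major} and \ref{minor} we have $S_T^\pm(\log x)\gg\Delta$ for $x\in[X,2X]$ outside a set of measure
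\[
\ll Xh^{-(1-2\eta)(1/2-5\eta)}\leq Xh^{-1/2+\eps}.
\]
Since $P_2\geq h$, the bound \eqref{defect} shows that $(x,x+H]$ contains at most $\delta h$ defective integers outside a set of measure $O_\delta(X/h)$. Taking $\delta$ small and using \eqref{count} proves part (1) in this range.

\subsection{The lower bound for large $h$}

Now let $h>X^{\gamma_1}$, and write $T=10X/H=X^{1-\theta}$. Choose a new $\eta$, small in terms of $\eps$ and $\gamma_1$. Lemma \ref{thick}(1) with $y=X$ gives a new $\kappa$, hence a new $\gamma$, and $k$ subsets of $\cP''$. Let these be the blocks, all linear, with any two distinguished. No integer is defective, and \eqref{mass} holds because $c(d)$ is supported on $d\leq X$. By Proposition \ref{major} and \eqref{count}, the lower bound in \eqref{order} can fail at $x$ only if
\begin{equation}\label{fail}
|G^\pm(\log y)|\gg\Delta\qquad\text{for all }y\in[x,x+H/2].
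\end{equation}

Cut each $D_\cQ$ into pieces supported on $(e^v,e^{v+1}]$, $v\in\Z$. Then $\cF$ is $Z$ times a sum of at most $L^k$ products $\Pi=\prod D_{\cQ,v_\cQ}$. Here $Z\ll L$, each piece is at most $1$ in modulus, and $N:=\exp(\sum v_\cQ)$ lies in $[X^{1-3\eta},X]$. With an error $O(1/X)$ we may restrict the integral defining $G$ to $|t|\leq T_1:=TX^\eta$ and $t\notin\cV$. There $|\Pi|\leq N^{-\gamma}$.

Fix $\Pi$. The points with $|\Pi|\leq N^{-2}$ contribute $O(X^{-1/2})$ to $G$. The others fall into $O(L)$ sets $\cT_\beta$, with $\gamma\leq\beta\leq2$, on which $N^{-\beta}\leq|\Pi|\leq eN^{-\beta}$. We claim that
\begin{equation}\label{LV}
\operatorname{meas}\cT_\beta\ll LX^{\beta(\lambda(\beta)+8\eta)},\qquad\lambda(\beta):=\frac{1-\theta}{1-2\min\{\beta,1/4\}}.
\end{equation}
At each point of $\cT_\beta$ some factor of $\Pi$ satisfies $|D_{\cQ,v}|\geq e^{-\beta v}$. Suppose one factor does so at $R$ well-spaced points. Apply \eqref{HM} to a bounded power of it, of length $Y=e^{\ell v}\in[Y_0,Y_0X^\eta]$. This gives
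\[
RY^{-2\beta}\ll L\big(1+\min\{T_1,RT_1^{1/2}\}/Y\big).
\]
Take $Y_0=T_1$ if $\beta\geq1/4$, and $Y_0^{1-2\beta}=T_1^{1/2}X^\eta$ otherwise. In both cases $R\ll LY^{2\beta}$, which yields \eqref{LV}.

If $\lambda(\beta)\leq1-12\eta$, then \eqref{LV} gives
\begin{equation}\label{LV1}
\int_{\cT_\beta}|\Pi|\dd t\ll LX^{-\eta\gamma}.
\end{equation}
Otherwise we have
\begin{equation}\label{LV2}
\int_{\cT_\beta}|\Pi|^2\dd t\ll X^{\beta\lambda(\beta)-2\beta+O(\eta)}\ll X^{-\theta/2+O(\eta)},
\end{equation}
with absolute constants in the exponents. For $\beta\geq1/4$ the last step holds because $\beta\lambda(\beta)-2\beta=-2\beta\theta$. For $\beta<1/4$ the assumption $\lambda(\beta)>1-12\eta$ implies $2\beta-\theta>-12\eta$, and we use the identity
\[
2\beta-\beta\lambda(\beta)-\frac\theta2=\frac{(1-4\beta)(2\beta-\theta)}{2(1-2\beta)}.
\]
By \eqref{LV1}, \eqref{LV2} and Plancherel's theorem, $G=o(\Delta)+G_0$ with $\int|G_0|^2\dd u\ll H^{-1/2}X^{O(\eta)}$. So \eqref{fail} holds on a set of measure $\ll X^{1+O(\eta)}H^{-1/2}\ll Xh^{-1/2+\eps}$. This completes part (1).

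If $H\geq X^{1/2+\eps}$, then $\lambda(\beta)\leq2(1-\theta)\leq1-12\eta$ for every $\beta$. Thus $G=o(\Delta)$ everywhere, and \eqref{fail} never holds.

Finally let $X^{2/5}\leq H\leq X^{1/2+\eps}$. Let $\mathcal J$ be the set of positive integers $j\leq T$ for which $|G^\pm(\log(jH/2))|$ is as large as in \eqref{fail}, and put $R=\#\mathcal J$. The exceptional set has measure at most $RH$. Summing over $\mathcal J$ with suitable unimodular $\zeta_j$, we find for some product $\Pi$ and some choice of $g$ that
\[
R\ll L^{O(1)}\int_{|t|\leq T_1,\ t\notin\cV}\Big|\sum_{j\in\mathcal J}\zeta_jj^{-it}\Big|\,|\Pi|\dd t.
\]
Factor $\Pi=B_v\Pi_1\Pi_2$, where $\Pi_2$ has length in $[T_1,T_1X^\eta]$. Then $\Pi_1$ has length $N_1\gg HX^{-6\eta}$. We have $|B_v|\leq X^{-\gamma}$ and $\int_{|t|\leq T_1}|\Pi_2|^2\dd t\ll L$. The Cauchy--Schwarz inequality and Lemma \ref{HBlemma} give
\[
R^2\ll X^{-\gamma}\big(R^2+RT_1/N_1+R^{7/4}T_1^{3/4}/N_1\big).
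\]
Hence $R\ll X^{O(\eta)}(T/H+T^3/H^4)\ll X^{O(\eta)}T/H$, because $T^2\ll H^3$. So $RH\ll Xh^{-1+\eps}$, and part (2) is proved.

\subsection{The asymptotic formula}

Fix a small $\delta>0$, and put $\eta=1/100$ and $T=X/(\delta H)$. Let $Q_1=\min\{\delta h,X^\gamma\}$ and $P_1=Q_1^\kappa$, so that $P_1\gg_\delta h^{\kappa\gamma}$. As blocks take $\cP''\cap(P_1,Q_1]$, the sets $\cQ_2,\dots,\cQ_J$, and two distinguished sets obtained by splitting $\cP''\cap(X^\kappa,X^\eta]$ alternately. Declare all of them exponential. By \eqref{thick2} and \eqref{ladder} we can choose $\kappa=\kappa(f,\delta)$ so that $\sum_\cQ e^{-\Lambda(\cQ)/2}\leq\delta$ for large $h$.

If $m\leq3X$ and $a(m)\neq g(m)$, then $m$ is defective or lies in $\cM_{\cP\setminus\cQ}$ for some block $\cQ$. Also $\Delta_{\cP\setminus\cQ}(X)\leq\Delta e^{-\Lambda(\cQ)}$. Next, for $X\leq x<y\leq3X$,
\[
\int_x^yS_T(\log z)\dd z=\sum_ma(m)\int_0^1W(v)e^{-v/T}1_{[x,y]}(me^{-v/T})\dd v.
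\]
The inner integral lies in $[0,1]$. It is $1+O(\delta)$ for $x+6\delta H<m\leq y$, and it vanishes unless $x<m\leq y+6\delta H$. So Lemma \ref{sieve} and \eqref{defect}, with the inequalities of Minkowski and Chebyshev, give
\[
\sum_{x<m\leq y}g(m)=\int_x^yS_T(\log z)\dd z+O(\delta(y-x)\Delta),
\]
with an absolute constant, in two cases. The first is $(x,y)=(X,2X)$. The second is $y=x+H$, for $x\in[X,2X]$ outside a set of measure $O_\delta(X/P_1)$.

Insert $S_T=M+G+o(\Delta)$. Proposition \ref{minor} with $k=1$ gives
\[
\int_X^{3X}|G(\log z)|\dd z\ll_\delta X\Delta P_1^{-1/5}.
\]
Therefore
\[
\sum_{X<m\leq2X}g(m)=XM+O(\delta X\Delta),\qquad\sum_{x<m\leq x+H}g(m)=HM+O(\delta h),
\]
the latter outside a set of measure $O_\delta(XP_1^{-1/5})$. Combining the two choices of $g$ and taking $\delta$ small proves the inequality in part (3).

If $\sum_{A_f(p)<0}1/p=\infty$, then the first of these formulae and Proposition \ref{major}(2) give $\sum_{X<m\leq2X}\sgn A_f(m)=o(X\Delta)$. By part (2), each sign occurs $\gg X\Delta$ times in $(X,2X]$. This gives the last assertion. \qed

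\section{Proofs of Theorems \ref{equiv} and \ref{cases}}

\subsection{Proof of Theorem \ref{equiv}}

Assume (1). Then (2) follows from Theorem \ref{main}(1). Apply the same result with $X/3$ in place of $X$ and with $h$ a large constant. It shows that $(x,x+H]\subset[1,X]$ contains a sign change for a set of $x$ of measure $\gg X$. Each sign change accounts for a set of measure at most $H$, so there are $\gg X/H\gg X\Delta_f(X)$ of them. Lemma \ref{sieve} gives the matching upper bound, which proves (3).

Clearly (3) implies (4). So does (2), on taking $H=X/10$.

Now assume (4), and put $r=|\sgn A_f|$. Partial summation and Lemma \ref{sieve} give $\sum_{Y<m\leq Y^2}r(m)/m\gg\Delta_f(Y)\log Y$ for large $Y$. Writing $\log m=\sum_{p^j\|m}\log p^j$, we obtain
\[
\Delta_f(Y)(\log Y)^2\ll\sum_{m\leq Y^2}\frac{r(m)\log m}m\leq\Big(\sum_{p\leq Y^2}\frac{r(p)\log p}p+O(1)\Big)\sum_{b\leq Y^2}\frac{r(b)}b.
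\]
The last sum is $\ll\Delta_f(Y)\log Y$ by its Euler product, and \eqref{P} follows. \qed

\subsection{Proof of Theorem \ref{cases}}

Say that a set $\mathcal S$ of primes has \emph{density at most $\rho$} if
\[
\Lambda(\mathcal S\cap(z,w])\leq\rho\log\frac{\log w}{\log z}+O(1)\qquad(2\leq z\leq w).
\]
We shall show that $\{p:A_f(p)=0\}$ has density at most $\rho$, and that $\{p:|A_f(p)|\leq\delta\}$ has density at most $\rho'$ for some $\delta>0$ and $\rho'<1$.

The first statement gives \eqref{P}, by Lemma \ref{thick}, and the bound for $\Delta_f(X)$. The second gives $\sum_{p\leq x}|A_f(p)|/p\gg\log\log x$. By Lemma \ref{PNT} the negative values carry half of this sum, up to $O(1)$. The Cauchy--Schwarz inequality and Lemma \ref{PNT} then give $\sum_{p\leq x,\,A_f(p)<0}1/p\gg\log\log x$.

Under GRC both statements follow, as in \cite{J}, from Lemma \ref{PNT} and the inequality $1_{|A_f(p)|>\delta}\geq(A_f(p)^2-\delta^2)/n^2$, valid for $\delta\geq0$.

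For the other cases, let $\sigma$ be a unitary cuspidal representation of $\mathrm{GL}_2(\A_\Q)$ such that $\Ad\sigma$ is unramified at every prime. Each inertia group then acts by scalars in the local parameters of $\sigma$, $\Sym^2\sigma$ and $\Sym^3\sigma$. So a character fixing one of these representations under twisting has finite order and conductor $1$, and is trivial. By the criteria of \cite{GJ} and \cite[Theorems 2.2.2 and 3.3.7]{KS}, the absence of such self-twists implies that $\Ad\sigma$ and Kim's lift $\Sym^4\sigma\otimes\omega_\sigma^{-2}$ \cite{Kim} are cuspidal.

Their coefficients $U_2,U_4$ at a prime are real and satisfy $U_4=U_2^2-U_2-1$. By Lemma \ref{PNT}, the functions $1,U_2,U_4$ are orthonormal on the primes. Hence a set on which $|b_0+b_2U_2+b_4U_4|\geq1$, with real $b_i$, has density at most $b_0^2+b_2^2+b_4^2$.
\begin{itemize}
\item If $n=2$, then $A_f(p)=0$ forces $(U_2,U_4)=(-1,1)$. The function $(1-U_2+U_4)/3$ gives $\rho=1/3$.
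\item If $n=3$, then $f$ comes from $\Ad\sigma\otimes\nu$ with $\nu^2=1$, by \cite[Theorem A]{R}. Comparing central characters shows that $\nu=1$. So $A_f(p)=0$ forces $(U_2,U_4)=(0,-1)$, and $(1-U_4)/2$ gives $\rho=1/2$.
\item If $f=\Sym^3u_1$, then $A_f(p)^2=(U_2+1)(U_2-1)^2$. So $A_f(p)=0$ forces $(U_2,U_4)=\pm(1,-1)$, and $(U_2-U_4)/2$ gives $\rho=1/2$.
\item For the two products, $A_f(p)$ vanishes only if the eigenvalue of a factor does. This gives $\rho=1/3+1/3$ and $\rho=1/3+1/2$.
\end{itemize}
By continuity, the same functions bound the density of $\{p:|A_f(p)|\leq\delta\}$ by $\rho+o(1)$ as $\delta\to0$. \qed

\end{document}
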